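\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Pinf}{{\mathcal P}_{\infty}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title{Commutativity preservers of unitary conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be the unitary conjugacy class of a non-scalar self-adjoint operator $A$ on a separable complex Hilbert space of dimension at least $3$. We determine when all bijections of $\cC$ preserving commutativity in both directions are induced, up to relabelling of spectra, by unitary or anti-unitary operators. This happens in exactly three cases: $A$ is a matrix with a multiple eigenvalue; $A$ has an eigenvalue of infinite multiplicity; $A$ has no eigenvalues and has a part of infinite spectral multiplicity. We also describe such bijections for elements with finite spectrum in factors of types ${\rm II}_1$ and ${\rm III}$, and we prove a conjecture of Pankov, Petelczyc and \.Zynel.
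\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable complex Hilbert space with $\dim H\ge 3$, and let $A$ be a non-scalar self-adjoint operator on $H$, possibly unbounded. The {\it conjugacy class} $\cC$ of $A$ is the set of all $uAu^*$ with $u$ unitary. We write $W^*(S)$ for the von Neumann algebra generated by the spectral projections of $S\in\cC$. Two operators {\it commute} if these algebras do, and this relation makes $\cC$ into the {\it commuting graph}. A bijection $f$ of $\cC$ which preserves commutativity in both directions will be called a {\it preserver}. It is {\it standard} if there is a unitary or anti-unitary operator $U$ such that
$$W^*(f(S))=UW^*(S)U^*$$
for all $S\in\cC$. For diagonalizable $A$ this says that $f(S)$ differs from $USU^*$ by a permutation of eigenspaces of equal dimensions. Commutativity cannot detect such a permutation.

\begin{problem}
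For which $A$ is every preserver of $\cC$ standard?
\end{problem}

For a projection of rank one the positive answer is Uhlhorn's form of Wigner's theorem \cite{U}. Moln\'ar and \v Semrl \cite{MS} obtained the analogous result for the set of all bounded self-adjoint operators. Single classes were studied by Pankov: projections in \cite{P2,P3} (see \cite{Pl} for idempotents), operators of finite rank in \cite{P4}, and compact operators in \cite{P5}. The last paper gives the positive answer for a compact operator whose kernel has dimension at least that of the range, apart from rank $k\le 3$ in dimension $2k$. For projections of rank $2$ in dimension $4$ the positive answer is equivalent to a conjecture made in \cite{PPZ}. These results leave open the matrices all of whose eigenspaces have dimension below $\frac12\dim H$, the injective compact operators, and all operators with a continuous part. Here we solve the problem for every $A$.

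Our method comes from Pankov's work on polar Grassmannians \cite{P1}. A subset of an apartment is called {\it inexact} there if it lies in a second apartment. The maximal inexact subsets are classified, and the geometry is read off from their mutual position. Pankov carried this over to Hilbert spaces in \cite{P2,P4,P5}, taking the maximal commuting subsets of $\cC$ as apartments. In particular, the correspondence between maximal inexact subsets and pairs of basis vectors is due to him for those classes.

We need two changes. First, we use inexact subsets to recover the projections underlying an apartment, and not a relation between the operators in it. This removes the restrictions on multiplicities. Second, the continuous part of an apartment contributes no maximal inexact subsets. Their place is taken by inexact subsets of a second type, which correspond to involutions of a measure space and are recognized by a distributive law. Recovering an algebra from a poset of subalgebras is the theme of Sachs \cite{Sa} and of D\"oring and Harding \cite{DH}. They have all (abelian) subalgebras at their disposal, while we have only those generated by members of $\cC$.

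\section{Abelian algebras}

\subsection{Atoms and multiplicities}
An {\it algebra} is an abelian von Neumann algebra containing $1$, and a {\it masa} is a maximal one. We write $B'$ for the commutant of $B$, and $B\vee C$ for the algebra generated by commuting $B$ and $C$. {\it Equivalent} means unitarily equivalent. Closed subspaces are identified with projections, and a {\it line} is a projection of rank one. If a projection $e$ commutes with $B$, then $Be$ is an algebra on $eH$. We say that $B$ is {\it scalar on} $e$ if $Be=\CC e$.

The {\it atoms} of $B$ are its minimal projections. Let $d(B)$ be the complement of their sum. Then $B$ is {\it atomic} if $d(B)=0$ and {\it diffuse} if $d(B)=1$. Since $1-d(B)$ is spanned by the common eigenvectors of $B$, for every projection $e\in B'$ we have
\begin{equation}\label{diff}
Be\mbox{ diffuse and }B(1-e)\mbox{ atomic}\;\Longrightarrow\; e=d(B)\in B.
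\end{equation}
Put $L^2=L^2[0,1]$ and $L^\infty=L^\infty[0,1]$.

\begin{fact}[{\cite[Chapter 9]{KR}}]\label{mult}
The algebra $Bd(B)$ is a direct sum of homogeneous summands of distinct multiplicities $m\in\{1,2,\dots,\infty\}$. The summand of multiplicity $m$ is equivalent to $L^\infty\otimes 1$ acting on $m$ copies of $L^2$. The set of multiplicities and the list of ranks of atoms determine $B$ up to equivalence. All diffuse algebras are $*$-isomorphic, and every $*$-isomorphism of masas is implemented by a unitary operator.
\end{fact}

Hence the automorphisms of a diffuse algebra are transitive on its projections other than $0,1$. An algebra without atoms of finite rank lies in a diffuse masa. There are two equivalence classes of masas with infinitely many atoms, according to whether a diffuse part is present.

\begin{lemma}\label{inv}
{\rm (a)} If a projection $p\in B'$ commutes with $upu^*$ for every unitary $u\in B'$, then $p\in B$. In particular, for a masa $D\supset B$ the intersection of all $uDu^*$ with such $u$ is $B$.

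{\rm (b)} Let $D$ be a masa, $d=d(D)$, and let $Q$ be a non-scalar subalgebra invariant under all automorphisms of $D$. Then $d\in Q$, and on each of $d$ and $1-d$ the algebra $Q$ is scalar or coincides with $D$.
\end{lemma}

\begin{proof}
(a) The projections $upu^*$ commute with each other, so distinct ones are at distance $1$. The unitary group of $B'$ is connected in norm. Thus $upu^*=p$ for all $u$, and $p\in B''=B$.

(b) The assertion on $Qd$ follows from transitivity. The algebra $Q(1-d)$ is given by a partition of the atoms of $D$ invariant under all permutations, so it is $\CC(1-d)$ or $D(1-d)$. If $Qd=Dd$, then $d\in Q$ by \eqref{diff}. Otherwise $d$ lies under an atom of $Q$, which dominates all atoms of $D$ or none. Since $Q$ is not scalar, this atom is $d$.
\end{proof}

\begin{lemma}\label{two}
For projections $a_1,a_2$ of infinite rank there are orthogonal projections $r_1\le a_1$, $r_2\le a_2$ such that $r_i$, $a_i-r_i$ and $1-r_1-r_2$ have infinite rank.
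\end{lemma}

\begin{proof}
Choose an orthonormal sequence alternately from $a_1H$ and $a_2H$, and keep every second vector of each kind.
\end{proof}

\subsection{Involutions}
Let $D$ be a diffuse masa and $\theta$ an automorphism of order two, with fixed algebra $D^\theta$. Its {\it support} $s$ is the least projection such that $\theta$ is trivial on $D(1-s)$. We have $s=e+\theta(e)$ for a projection $e$ orthogonal to $\theta(e)$, so $D^\theta s$ is diffuse of multiplicity $2$. Any two orthogonal non-zero projections are interchanged by an involution supported on their sum. An algebra between $D^\theta$ and $D$ equals $D^\theta+J(e-\theta(e))$ for a weakly closed ideal $J$ of $D^\theta s$. So these algebras are
\begin{equation}\label{between}
D^\theta z\oplus D(1-z),\qquad z=\theta(z)\le s\ \mbox{ a projection}.
\end{equation}

\begin{fact}[\cite{Ro}]\label{rokhlin}
Let $B$ be a proper subalgebra of a diffuse masa $D$ which is not of the form $D^\theta$. Then there are orthogonal non-zero projections $e_1,e_2,e_3\in D$ with sum different from $1$, and an action of the symmetric group $S_3$ on $D$ fixing $B$ pointwise, such that the transposition $(ij)$ has support $e_i+e_j$ and interchanges $e_i,e_j$.
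\end{fact}

\begin{rem}
This is read off from Rokhlin's classification of measurable partitions. If almost every conditional measure over $B$ is carried by at most two points, then $B=D^\theta$. Otherwise, over a set $Y$ of positive measure, the space contains a copy of $Y\times\{1,2,3\}$ or of $Y\times[0,1]$, and we permute three pieces fibrewise. The pieces can be shrunk so that their sum is not $1$.
\end{rem}

\subsection{Orthogonality and adjacency}
Let $\Pinf$ be the set of projections of infinite rank and infinite corank. In the following facts, relations are assumed to be preserved in both directions.

\begin{fact}[\cite{U}]\label{uhl}
An orthogonality preserving bijection between the sets of lines of two complex inner product spaces of dimension at least $3$ is induced by a linear or conjugate-linear surjective isometry.
\end{fact}

\begin{rem}
Completeness is not needed. The span of two lines is their double orthogonal complement, so the bijection is induced by a semilinear map. For orthonormal $x,y$, the relations $x+ay\perp\bar ax-y$ show that the images of $x,y$ have equal norms and that the field automorphism commutes with conjugation.
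\end{rem}

\begin{fact}[\cite{Se}, see also \cite{P3}]\label{semrl}
If $\dim H=\infty$, then an orthogonality preserving bijection of $\Pinf$ is induced by a unitary or anti-unitary operator.
\end{fact}

\begin{fact}[\cite{Dye}]\label{dye}
An orthogonality preserving bijection between the sets of all projections of two factors not of type ${\rm I}_2$ extends to a $*$-isomorphism or a $*$-anti-isomorphism.
\end{fact}

\begin{fact}[\cite{Chow}]\label{chow}
A bijection of the set of $2$-dimensional subspaces of ${\mathbb R}^6$ which preserves the relation of meeting in a $1$-dimensional subspace is induced by a linear map.
\end{fact}

\begin{fact}[\cite{W}]\label{whitney}
Let $I,J$ be sets with at least $5$ elements, possibly infinite, or both with $3$ elements. A bijection between their $2$-element subsets which preserves disjointness is induced by a unique bijection $I\to J$.
\end{fact}

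\subsection{Apartments}
Put $\cS=\{W^*(S):S\in\cC\}$. For an algebra $B$, let $\cS(B)$ be the set of members of $\cS$ contained in $B$. Let $\cL$ be the set of algebras generated by non-empty commuting subsets of $\cS$, ordered by inclusion, and let $\cL(B)$ be the set of those contained in $B$.

\begin{prop}\label{poset}
Every preserver $f$ induces an order automorphism of $\cL$, again denoted by $f$, which sends $W^*(S)$ to $W^*(f(S))$.
\end{prop}

\begin{proof}
For $\cX\subset\cC$, let $\cX^\sharp$ be the set of members of $\cC$ commuting with all of $\cX$. Let $\cX$ be a non-empty commuting set which generates $B$. If $T\in\cX^{\sharp\sharp}$, then $T\in\cX^\sharp$, because $\cX\subset\cX^\sharp$. The set $\cX^\sharp$ is invariant under the unitaries of $B'$, so Lemma \ref{inv}(a) applies to the spectral projections of $T$. Therefore
$$\cX^{\sharp\sharp}=\{T\in\cC: W^*(T)\subset B\},$$
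the other inclusion being clear. So $\cL$ is isomorphic to the poset of the sets $\cX^{\sharp\sharp}$, on which $f$ acts.
\end{proof}

The {\it apartments} are the sets $\cS(M)$ with $M$ maximal in $\cL$. Every commuting subset of $\cS$ lies in one of them. By Lemma \ref{inv}(a), a subset of $\cS(M)$ is inexact exactly when it does not generate $M$. Thus the non-empty maximal inexact subsets correspond to the {\it coatoms} of $M$, that is, to the maximal elements of $\cL(M)\setminus\{M\}$.

\section{Results}

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item every preserver of $\cC$ is standard;
\item the commuting graph of $\cC$ is connected;
\item one of the following holds:
\begin{enumerate}
\item[(\textsf{F})] $\dim H<\infty$ and $A$ has a multiple eigenvalue,
\item[(\textsf{E})] $A$ has an eigenvalue of infinite multiplicity,
\item[(\textsf{C})] $A$ has no eigenvalues and $W^*(A)$ has a homogeneous summand of infinite multiplicity.
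\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{diag}
Suppose that
\begin{enumerate}
\item[(\textsf{D})] $A$ is diagonalizable, its eigenvalues have finite multiplicities, and at least one of them is multiple.
\end{enumerate}
Then every preserver is standard on each connected component of the commuting graph, with $U$ depending on the component.
\end{theorem}

For a diagonalizable operator with simple eigenvalues, two members of $\cC$ commute only if they have the same eigenspaces. So the two theorems describe the preservers for all diagonalizable operators, and in particular for all compact ones.

\begin{cor}[conjectured in \cite{PPZ}]
Let $\dim H=4$. Join two projections of rank $2$ if they commute and their product has rank one. For every automorphism $f$ of this graph there is a unitary or anti-unitary $U$ such that $f(p)\in\{UpU^*,\,1-UpU^*\}$ for all $p$.
\end{cor}

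\begin{theorem}\label{factor}
For $i=1,2$ let $R_i$ be a factor of type ${\rm II}_1$ or ${\rm III}$ with separable predual, and let $\cC_i$ be the conjugacy class in $R_i$ of a non-scalar self-adjoint element with finite spectrum. If a bijection $f:\cC_1\to\cC_2$ preserves commutativity in both directions, then there is a $*$-isomorphism or $*$-anti-isomorphism $\Phi:R_1\to R_2$ such that $W^*(f(S))=\Phi(W^*(S))$ for all $S\in\cC_1$.
\end{theorem}

For example, commutativity of the projections of one fixed trace in $(0,1)$ determines a ${\rm II}_1$ factor with separable predual up to isomorphism or anti-isomorphism. The theorems on these sets of projections in \cite{Mo,Q} assume that distances or transition probabilities are preserved.

\section{Inexact subsets}

Until Subsection \ref{factors}, $f$ is a preserver of $\cC$. We split (\textsf{E}) into the case (\textsf{E}$_1$), where $A$ has exactly one eigenvalue, and the case (\textsf{E}$_2$), where it has at least two.

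\subsection{Atoms of infinite rank}
Assume (\textsf{E}). By Fact \ref{mult}, the following two operations produce members of $\cS$.
\begin{enumerate}
\item[$\bullet$] {\it Extension}. Take a copy of a member of $\cS$ acting on $pH$, and add $1-p$ to one of its atoms of infinite rank.
\item[$\bullet$] {\it Absorption}. Take $X\in\cS$ and a non-zero projection $z\in X$ strictly below the unit of a homogeneous summand. Merge $z$ into an atom of infinite rank. The resulting algebra is contained in $X$.
\end{enumerate}

\begin{lemma}\label{maxE}
Let $M$ be maximal in $\cL$ and $d=d(M)$. Then $Md$ is a masa on $dH$. Either $M$ is a masa, or $M=Md\oplus\CC(1-d)$ with $1-d$ of finite rank.
\end{lemma}

\begin{proof}
If $M$ had an atom $q$ of infinite rank, extension from $qH$ would give a member of $\cS$ commuting with $M$ and not contained in it. So there is no such atom. For a masa $D\supset M$, maximality shows that $M$ is generated by $\cS(D)$. Now apply Lemma \ref{inv}(b).
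\end{proof}

\begin{lemma}\label{finish}
If $X$ and $f(X)$ have the same atoms of infinite rank for every $X\in\cS$, then $f(X)=X$ for every $X\in\cS$.
\end{lemma}

\begin{proof}
Choose a masa $D\supset X$ which is diffuse in the case (\textsf{E}$_1$) and satisfies $d(D)=d(X)$ in the case (\textsf{E}$_2$). Let $Q$ be generated by the atoms of infinite rank of all members of $\cS(D)$. It is non-scalar and invariant under the automorphisms of $D$. In the case (\textsf{E}$_2$) it is non-scalar on $1-d(D)$ and, by absorption, on $d(D)$ if this is non-zero. So $Q=D$ by Lemma \ref{inv}(b).

For $Y\in\cS(D)$ the algebra $f(X)$ commutes with $f(Y)$. Hence it commutes with $Q$, and $f(X)\subset D$. The same is true for $uDu^*$ with $u\in X'$ unitary, so $f(X)\subset X$. Using $f^{-1}$ we get equality.
\end{proof}

\subsection{Inexact subsets of first type}\label{first}
In this subsection we assume (\textsf{D}) or (\textsf{E}$_2$), and we exclude the case of two double eigenvalues in dimension $4$. In the case (\textsf{D}), let $\cF$ be the set of atomic masas. In the case (\textsf{E}$_2$), let $\cF$ be the set of masas which belong to $\cL$ and have infinitely many atoms.

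By Lemma \ref{inv}(b), every masa $D\supset X\in\cS$ with $d(D)=d(X)$ is generated by $\cS(D)$ and belongs to $\cF$. In the case (\textsf{D}) it follows that $\cF$ is the set of maximal elements of $\cL$.

\begin{lemma}\label{block}
Assume {\rm (\textsf{E}$_2$)}. If $p\ne1$ and $P$ is a masa on $pH$ equivalent to a member of $\cF$, then $P\oplus\CC(1-p)\in\cL$.
\end{lemma}

\begin{proof}
The masa $P$ is generated by the copies of members of $\cS$ which it contains. All their extensions generate an algebra $Q\in\cL$ which is scalar on $1-p$ and satisfies $Qp=P$. Let $q\ge1-p$ be an atom of $Q$. Then $qp$ is zero or an atom of $P$. It is invariant under all permutations of the atoms of $P$, so it is zero.
\end{proof}

For distinct atoms $i,j$ of $M\in\cF$ put
$$M_{ij}=M(1-i-j)\oplus\CC(i+j).$$
We say that the inexact subset $\cS(M_{ij})$ is of {\it first type}.

\begin{prop}\label{coatoms}
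The coatoms of $M\in\cF$ are exactly the algebras $M_{ij}$. Moreover, $f(\cF)=\cF$.
\end{prop}

\begin{proof}
Assume (\textsf{D}). Every proper subalgebra of $M$ lies in some $M_{ij}$, so we only need $M_{ij}\in\cL$. The set $\cS(M_{ij})$ is non-empty. It generates the algebra of a partition of the atoms which is invariant under the permutations fixing $i,j$. This algebra is not scalar, so $\{i,j\}$ is a block. If the algebra is not $M_{ij}$, the remaining atoms form a single block of size at least $2$, and every member of $\cS(M_{ij})$ has just these two blocks. Since $i,j$ can be placed in either eigenspace, both eigenspaces have dimension $2$. This case was excluded.

Assume (\textsf{E}$_2$). Let $M$ be any maximal element of $\cL$ and $d=d(M)$. We claim that each coatom $B$ of $M$ contains $Md$. We may suppose $d\ne0$.

Some $X\in\cS(M)$ is non-scalar on $d$. We can arrange that $X$ also has an atom $q$ with $qd\ne0$: if it has none, then $d(X)=d$ and we use absorption. For $e\in M$ with $0<e<qd$, the algebra $X$ is scalar on $e$ and non-scalar on $d-e$. By transitivity, such a member of $\cS(M)$ exists for every projection $e\in M$ with $0<e<d$. Let $Q_e$ be generated by all members of $\cS(M)$ which are scalar on $e$. Then $Q_e(d-e)$ is non-scalar and invariant under the automorphisms of $M(d-e)$, so it equals $M(d-e)$. By \eqref{diff},
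$$Q_e\supset M(d-e).$$

Suppose that $B\not\supset Md$. Call a projection $e\in Md$ {\it bad} if $Be\ne Me$. By \eqref{diff}, $d$ is bad. If a bad $e$ is split as $e_1+e_2+e_3$, then some $e_i+e_j$ is bad. Indeed, otherwise there are $b_2,b_3\in B$ with $b_k(e_1+e_k)=e_1$, and $e_1=b_2b_3e\in Be$. Likewise $e_2,e_3\in Be$, and $Be_i=Me_i$ gives $Be=Me$. Splitting repeatedly into three parts of equal measure, we find bad projections $h_n<d$ decreasing to $0$. We have
$$(B\vee Q_{h_n})h_n=Bh_n\ne Mh_n.$$
As $B$ is a coatom, it contains $Q_{h_n}$, and hence $M(d-h_n)$, for all $n$. Then $B\supset Md$, a contradiction. The claim is proved.

If $M$ has finitely many atoms, the claim shows that it has finitely many coatoms. Otherwise $M\in\cF$ by Lemma \ref{maxE}. In this case every coatom lies in some $M_{ij}$, and $M_{ij}\in\cL$ by Lemma \ref{block}. So the coatoms are as stated, and $\cF$ is the set of maximal elements with infinitely many coatoms.
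\end{proof}

Call distinct members of $\cF$ {\it adjacent} if they have a common coatom. This means that one is obtained from the other by replacing two atoms with two other orthogonal lines of their span.

\begin{lemma}\label{square}
Let $N_1,N_2$ be obtained from $M\in\cF$ by replacing two different pairs of atoms. If the pairs meet, then $M$ is the only masa adjacent to both $N_1$ and $N_2$. If they are disjoint, there is exactly one more, obtained by making both replacements.
\end{lemma}

\begin{proof}
Let $N$ be adjacent to both. It contains all but two atoms of each $N_i$. Let $N_1$ replace $e_1,e_2$ by $a_1,a_2$.

Suppose that $N_2$ replaces $e_2,e_3$ by $b_1,b_2$. Then $N$ contains one of $a_1,a_2,e_3$ and one of $e_1,b_1,b_2$. These six lines are distinct, and $e_3,e_1$ is the only orthogonal pair with one line from each triple. So $N$ contains $e_1$, it does not contain $a_1,a_2$, and $N=M$.

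Suppose that $N_2$ replaces $e_3,e_4$ by $b_1,b_2$. Then $N$ contains two of $a_1,a_2,e_3,e_4$ and two of $e_1,e_2,b_1,b_2$. If it contains some $a_i$, then it omits $e_1,e_2$, so it contains $b_1,b_2$, omits $e_3,e_4$ and contains $a_1,a_2$. Otherwise it contains $e_3,e_4$, hence $e_1,e_2$, and $N=M$.
\end{proof}

By Proposition \ref{coatoms}, $f$ maps the pairs of atoms of $M\in\cF$ bijectively to those of $f(M)$. By Lemma \ref{square} this map preserves disjointness in both directions. If $\dim H\ne4$, Fact \ref{whitney} shows that it is induced by a bijection $\varphi_M$ between the sets of atoms. Since $B\subset M_{ij}$ means that $B$ is scalar on $i+j$, for all $B\in\cL(M)$ we have
\begin{equation}\label{same}
B\mbox{ is scalar on }i+j\;\Longleftrightarrow\;f(B)\mbox{ is scalar on }\varphi_M(i)+\varphi_M(j).
\end{equation}

\subsection{Proof of Theorem \ref{diag} and of the corollary}
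First let $\dim H\ne4$. If $M$ and $N_1$ are adjacent, then $\varphi_M$ and $\varphi_{N_1}$ agree on their common atoms. In dimension $3$, both send the common atom to the common atom of $f(M)$ and $f(N_1)$. In dimension at least $5$, take common atoms $k,l$. Let $N_2$ and $N$ arise from $M$ and $N_1$ by the same replacement of $k,l$. By Lemma \ref{square}, $f(N)$ arises from $f(N_1)$ by the replacement which leads from $f(M)$ to $f(N_2)$. Thus $\varphi_M\{k,l\}=\varphi_{N_1}\{k,l\}$. There are at least three common atoms, and the assertion follows.

Let $[M]$ be the set of masas which differ from $M$ in finitely many atoms, and let $V(M)$ be the algebraic span of the atoms of $M$. A finite unitary matrix is a product of unitary matrices each acting on at most two coordinates. So $[M]$ is the adjacency component of $M$, and two of its members with a common atom $\ell$ are joined by a chain of adjacent masas containing $\ell$. The maps $\varphi_N$, $N\in[M]$, therefore combine to one map from the lines of $V(M)$ to the lines of $V(f(M))$. The same construction for $f^{-1}$ gives its inverse. Any two orthogonal lines of $V(M)$ are atoms of one member of $[M]$. By Fact \ref{uhl} and \eqref{same}, there is a unitary or anti-unitary $U_M$ on $H$ such that $f(X)=U_MXU_M^*$ whenever $X\in\cS$ lies in a member of $[M]$. In finite dimension this covers all of $\cS$.

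Let $\dim H=\infty$. It remains to show that $U_M$ and $U_N$ are proportional if $M,N$ contain a common $X\in\cS$. Put $V=V(M)=V(N)$ and $Z=U_N^{-1}U_M$. Consider the algebras $Y=uXu^*$, where the unitary $u$ is the identity on the orthogonal complement of a finite-dimensional subspace of $V$. Each lies in a member of $[M]$ and in a member of $[N]$, so $ZYZ^*=Y$. Any two atoms of $Y$ are the only ones lost on passing to a suitable other algebra of this family. Hence $Z$ preserves every pair of atoms of $Y$, and so every atom. These atoms include all subspaces of $V$ of a certain finite dimension. Thus $Z$ fixes all lines of $V$ and is scalar.

Now let $\dim H=4$ and let $A$ have two double eigenvalues. We use the isomorphism $\mathfrak{su}(4)\cong\mathfrak{so}(6)$ given by the action on $\wedge^2H$. If $p,1-p$ are the atoms of $X\in\cS$, then $\sqrt{-1}(2p-1)$ acts with eigenvalues $\pm2\sqrt{-1},0,0,0,0$. It becomes a skew operator of rank $2$ on ${\mathbb R}^6$. Taking its range identifies $\cS$ with the set of all planes in ${\mathbb R}^6$. Two such operators commute exactly when their planes are equal or orthogonal, so $f$ preserves orthogonality of planes. Distinct planes have a non-zero intersection exactly when more than one plane is orthogonal to both. By Fact \ref{chow}, $f$ is induced by a linear map. This map is a multiple of an orthogonal one, because orthogonal vectors lie in orthogonal planes. It gives an automorphism of $\mathfrak{su}(4)$, and every such automorphism is conjugation by a unitary or anti-unitary operator.

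Consider the other classes in dimension $4$. A {\it grid} is the set of masas containing a given decomposition of $H$ into two orthogonal $2$-dimensional subspaces. It consists of a masa $M$, the masas obtained from $M$ by replacing either of two fixed disjoint pairs, and those obtained by replacing both. By Lemma \ref{square}, $f$ permutes the grids. Two decompositions commute exactly when their grids meet. By the preceding paragraph, the permutation is induced by some $U$. A masa is the only common member of the three grids through it, so $f(M)=UMU^*$. Each $X\in\cS$ is the intersection of the masas containing it, and Theorem \ref{diag} is proved.

In the graph of the corollary, $p$ and $1-p$ have the same neighbours. These neighbours generate the commutant of $p$, so no third vertex has the same neighbours. Hence automorphisms respect complementation and are preservers. We have just shown that these are standard.

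\subsection{Inexact subsets of second type}
In this subsection we assume (\textsf{C}) or (\textsf{E}$_1$), and we require that $W^*(A)$ has a homogeneous summand of some multiplicity $m\ge2$.

In the case (\textsf{C}), the maximal elements of $\cL$ are the diffuse masas, by Lemma \ref{inv}(b). In the case (\textsf{E}$_1$), a member of $\cL$ has at most one atom, namely the meet of the atoms of its generators. Using Lemma \ref{maxE}, in both cases we can write a maximal element as
$$M=D\oplus\CC w,$$
where $D$ is a diffuse masa on $dH$ and $w=1-d$ has finite rank, possibly zero.

A {\it wall} of $M$ is an algebra $W=D^\theta\oplus\CC w$, where $\theta$ is an involution of $D$ whose support $s(W)$ is different from $d$. We say that $\cS(W)$ is an inexact subset of {\it second type}.

\begin{lemma}\label{walls}
Every wall belongs to $\cL$.
\end{lemma}

\begin{proof}
Let $s=s(W)$. Split $d-s=e_0+e_1$ in $D$, with $e_0\ne0$, and with $e_1\ne0$ exactly when $m>2$. Members of $\cS$ have no atoms of finite rank, so $De_0$ contains a copy of one of them. Adding $w$ to its atom in the case (\textsf{E}$_1$), we get a copy $X_0$ on $(e_0+w)H$. Split $e_1$ into $m-2$ non-zero projections $g_k$ and choose $*$-isomorphisms $\alpha_k:Ws\to Dg_k$. The algebra
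$$X_1=\Big\{x+\sum_k\alpha_k(x): x\in Ws\Big\}$$
is diffuse of multiplicity $m$. Hence $X_0\oplus X_1\in\cS(W)$.

Let $Q$ be generated by $\cS(W)$. It contains a non-zero projection strictly below $d-s$, taken from the diffuse part of $X_0$. It is invariant under the automorphisms of $D(d-s)$, so it contains $D(d-s)$. Also $Qs=Ws$, and $d\in Q$ by \eqref{diff}. Thus $Q=W$.
\end{proof}

\begin{prop}\label{boolean}
The map $f$ sends the walls of $M$ onto the walls of $f(M)$. There is an isomorphism $\varphi_M$ between the Boolean algebras of projections of the diffuse parts of $M$ and $f(M)$ such that $s(f(W))=\varphi_M(s(W))$.
\end{prop}

\begin{proof}
For $B\in\cL(M)$, the interval $[B,M]$ of $\cL$ is closed under arbitrary joins, so it is a lattice. Call $B\ne M$ {\it thin} if this lattice is distributive. If $B=D^\theta\oplus\CC w$, the lattice is Boolean by \eqref{between} and Lemma \ref{walls}.

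Suppose that $B\ne M$ is not of this form. By \eqref{diff}, $Bd$ is neither $D$ nor any $D^\theta$. The transpositions in Fact \ref{rokhlin} give walls $W_1,W_2,W_3\supset B$ with
$$W_1\cap W_2\subset W_3,\qquad W_3\vee W_1=W_3\vee W_2=M.$$
This violates the distributive law. So the thin elements are exactly the members of $\cL(M)$ of the form $D^\theta\oplus\CC w$. The walls are the non-minimal thin elements, because an involution extends to one with larger support exactly when its support is not $d$. This proves the first assertion.

By \eqref{between}, for walls $W_1,W_2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $W_1\vee W_2=M$ and some wall lies in both $W_1$ and $W_2$;
\item[(ii)] $s(W_1)$ and $s(W_2)$ are orthogonal and their sum is not $d$.
\end{enumerate}
Hence $s(W_1)\perp s(W_2)$ exactly when (i) holds for $W,W_2$ for all walls $W\supsetneq W_1$. So $f$ preserves orthogonality of supports in both directions. The supports are all projections of $D$ other than $0,d$. One support is below another exactly when each support orthogonal to the second is orthogonal to the first. We obtain an order isomorphism, which is the required $\varphi_M$.
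\end{proof}

\subsection{Proof of Theorem \ref{main}}
We begin with (3) $\Rightarrow$ (1). The case (\textsf{F}) was settled in the proof of Theorem \ref{diag}.

\medskip
{\it The case {\rm (\textsf{E}$_2$)}.}
Let $M,N\in\cF$ contain a projection $p$ such that $Mp=Np$ is equivalent to a member of $\cF$, and let $1-p$ dominate infinitely many atoms of each. We claim that $\varphi_M(k)=\varphi_N(k)$ for every atom $k\le p$. Passing through a third masa, we may assume that $M(1-p)$ is atomic. Put
$$B=Mp\oplus\CC(1-p),\qquad q=\sum_{i\le1-p}\varphi_M(i).$$
Then $B$ is the intersection of the $M_{ij}$ with $i,j\le1-p$. The intersection of their images is $f(M)(1-q)\oplus\CC q$. Both intersections belong to $\cL$ by Lemma \ref{block}, so the second is $f(B)$. In the same way, if $B_k$ is obtained from $B$ by merging $k$ with $1-p$, then $f(B_k)$ is obtained from $f(B)$ by merging $\varphi_M(k)$ with $q$.

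Let $j\le1-p$ be an atom of $N$. By \eqref{same} for $N$, the algebra $f(B_k)$ is scalar on $\varphi_N(k)+\varphi_N(j)$ and $f(B)$ is not. So one of these two lines is $\varphi_M(k)$. There is more than one choice of $j$, and the claim follows.

Now let $M,N\in\cF$ have a common atom $\ell$. Choose $a_1\in M$ and $a_2\in N$ orthogonal to $\ell$, each a sum of infinitely many atoms which omits infinitely many atoms. Take $r_1,r_2$ from Lemma \ref{two}, and masas $P_i$ on $r_iH$ equivalent to $M$. Complete each of
$$M(1-a_1)\oplus P_1,\qquad \CC\ell\oplus P_1\oplus P_2,\qquad N(1-a_2)\oplus P_2$$
by an atomic masa on the remaining subspace. The three masas obtained are equivalent to $M$ or $N$, so they belong to $\cF$. Put $M$ before them and $N$ after them. The claim applies to the consecutive pairs, with $p=1-a_1$, $\ell+r_1$, $\ell+r_2$, $1-a_2$. Thus $\varphi_M(\ell)=\varphi_N(\ell)$.

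Any two orthogonal lines are atoms of one member of $\cF$. So the maps $\varphi_M$ combine to a bijection of the set of all lines which preserves orthogonality in both directions. By Fact \ref{uhl}, after composing $f$ with a conjugation we may assume that this bijection is the identity. Two orthogonal lines under an atom $q$ of $X\in\cS$ are atoms of a member of $\cF$ containing $X$. By \eqref{same}, they lie under one atom of $f(X)$. If $q$ has infinite rank, then any two lines under $q$ are orthogonal to a third such line, so $q$ lies under an atom of $f(X)$. The same holds for $f^{-1}$, and Lemma \ref{finish} applies.

\medskip
{\it The case {\rm (\textsf{E}$_1$)}.}
If $d(X)\perp d(Y)$, then $X,Y\in\cS$ commute. We show that for commuting $X,Y$
\begin{equation}\label{orth}
d(X)\perp d(Y)\;\Longleftrightarrow\;d(f(X))\perp d(f(Y)).
\end{equation}

Suppose that the diffuse part of $W^*(A)$ has multiplicity one, and put $e=d(X)d(Y)$. If $e\ne0$, then $e\in X\cap Y$, and $Xe,Ye$ are commuting masas on $eH$. They coincide, and $Xe\oplus\CC(1-e)$ is a member of $\cS$ lying in $X\cap Y$. Conversely, any $Z\in\cS(X\cap Y)$ satisfies $0\ne d(Z)\le e$. So $e=0$ exactly when $X,Y$ have no common lower bound in $\cL$, which gives \eqref{orth}.

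Otherwise Proposition \ref{boolean} is available. Let $M=D\oplus\CC w$ be a maximal element containing $X,Y$, and let $e\in D$ be a projection with $0<e<d$. If $e\perp d(X)$, then $X$ lies in every wall with support below $e$. If not, a projection of $X$ splits $e$ into two non-zero parts, and an involution interchanging them gives such a wall not containing $X$. Since $0<d(X)<d$, it follows that $\varphi_M(d(X))=d(f(X))$. The same holds for $Y$, and \eqref{orth} follows.

The projections $d(X)$ run through $\Pinf$, and each is determined by the members of $\Pinf$ orthogonal to it. So $d(X)\mapsto d(f(X))$ is a well-defined bijection of $\Pinf$. Apply Fact \ref{semrl} and Lemma \ref{finish}.

\medskip
{\it The case {\rm (\textsf{C})}.} We need two more lemmas.

\begin{lemma}\label{up}
Every algebra $B$ containing some $X\in\cS$ belongs to $\cL$.
\end{lemma}

\begin{proof}
Write $1=z_1+z_2$ in $X$ with each $Xz_i$ equivalent to $X$. The algebra $Bz_2$ is diffuse, hence isomorphic to $L^\infty([0,1]^2)$. It is generated by the two coordinate subalgebras. Each of them, say $Y$, is diffuse and homogeneous of infinite multiplicity, since $Y'$ contains infinitely many orthogonal projections of full central support. Thus $Xz_1\oplus Y\in\cS(B)$. So the algebra generated by $\cS(B)$ contains $Bz_2$, and similarly $Bz_1$.
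\end{proof}

Call a subalgebra $C$ of a diffuse masa $D$ a {\it tensor factor} if the pair $C\subset D$ is equivalent to $L^\infty\otimes1\subset L^\infty\otimes P$, where $P$ is an infinite-dimensional masa which is atomic or diffuse. Two diffuse masas are {\it linked} if they have a common tensor factor.

\begin{lemma}\label{link}
Any two diffuse masas on a separable space $K$ are joined by a finite chain of linked masas.
\end{lemma}

\begin{proof}
Let $K=L^2\otimes L^2$ and $D=L^\infty\otimes L^\infty$. Let $G$ be the group of unitaries preserving the set of masas joined to $D$. All diffuse masas are conjugate, so we must show that $G$ is the full unitary group.

The group $G$ contains the normalizer of each masa joined to $D$. It also contains each unitary commuting with $L^\infty\otimes1$ or with $1\otimes L^\infty$. In particular, for unitaries $u,v$ on $L^2$ it contains $v\otimes1$ and
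$$q\otimes u+(1-q)\otimes1,$$
where $q$ is a projection of $L^\infty$. Conjugating by $v\otimes1$, we may take any $q$ of infinite rank and corank. Dividing two such unitaries, we may take $q$ of rank one.

Let $P$ be an atomic masa on $L^2$ with atom $q$. The masa $E=P\otimes L^\infty$ is linked to $D$ and contains $q\otimes1$. Its normalizer is transitive on its projections $e\ne0,1$. So, for each such $e$, the group $G$ contains all unitaries which are the identity on $(1-e)K$, and therefore all unitaries commuting with $e$. These projections lie in one $G$-orbit $\mathcal O$. Consequently, with any projection $e$, the orbit contains every $r\perp e$ such that $r$ and $1-e-r$ have infinite rank.

Let $e\in\mathcal O$ and let $g$ have infinite rank and corank. Apply Lemma \ref{two} to $1-e$ and $1-g$. We obtain successively $r_1,r_2,g\in\mathcal O$. So $G$ is transitive on the projections of infinite rank and corank and contains the stabilizer of one of them. The lemma follows.
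\end{proof}

Let $M,N$ be diffuse masas containing $p\in\Pinf$. Suppose first that $M(1-p)=N(1-p)$ and that $Mp,Np$ have a common tensor factor $C$. Put
\begin{equation}\label{common}
B=C\oplus M(1-p).
\end{equation}
The sum of $C$ and a copy of $W^*(A)$ inside $M(1-p)$ belongs to $\cS$, so $B\in\cL$ by Lemma \ref{up}. The involutions of $P$ fix only scalars, so $B$ is the intersection of a family of walls $W_\alpha$ of $M$. The intersection of the $f(W_\alpha)$ contains $f(B)$. By Lemma \ref{up} it belongs to $\cL$, and hence it equals $f(B)$.

For a diffuse algebra $Q$, let $t(Q)$ be the unit of its summand of multiplicity one. For any masa $E\supset Q$, this is the largest projection $t\in E$ with $Et\subset Q$. Therefore
$$p=1-t(B)=\sup_\alpha s(W_\alpha),\qquad 1-t(f(B))=\sup_\alpha s(f(W_\alpha))=\varphi_M(p).$$
The same computation applies to $N$, and $\varphi_M(p)=\varphi_N(p)$.

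By Lemma \ref{link}, we can change $M$ arbitrarily on $p$ without changing $\varphi_M(p)$. Since $\varphi_M(1-p)=1-\varphi_M(p)$, we can also change it on $1-p$. So $\varphi(p)=\varphi_M(p)$ is a well-defined bijection of $\Pinf$.

Let $p,q\in\Pinf$ be orthogonal, and split $q=q_1+q_2$ in $\Pinf$. Each of the pairs $\{p,q_1\}$, $\{p,q_2\}$, $\{q_1,q_2\}$ lies in a diffuse masa. So $\varphi(p)$ is orthogonal to $\varphi(q_1)+\varphi(q_2)=\varphi(q)$. The same holds for $\varphi^{-1}$. By Fact \ref{semrl}, there is $U$ with $f(M)=UMU^*$ for all diffuse masas. Taking intersections, we get $f(X)=UXU^*$ for all $X\in\cS$.

\medskip
{\it The implication {\rm (3)} $\Rightarrow$ {\rm (2)}.}
In the case (\textsf{F}), any two masas are joined by a chain of replacements of two atoms, and consecutive masas contain a common member of $\cS$.

In the case (\textsf{E}), apply Lemma \ref{two} to atoms of infinite rank of $X$ and $Y$. Extensions from $r_1H$ and $r_2H$ give a path of length at most $3$ from $X$ to $Y$.

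In the case (\textsf{C}), Lemma \ref{link} and the algebras \eqref{common} show that the apartments of two diffuse masas with a common $p\in\Pinf$ lie in one component. By Lemma \ref{two}, any $p,g\in\Pinf$ are joined by a chain $p,r_1,r_2,g$ whose consecutive terms lie in a common diffuse masa.

\medskip
{\it The remaining operators.}
Suppose that (3) fails. We show that there are continuum many components, so that (2) fails. Then (1) fails too. Indeed, the unitary group is transitive on the components, so every permutation of them is realized by a preserver acting on each component by a unitary conjugation. There are $2^{\mathfrak c}$ permutations and only $\mathfrak c$ operators $U$. Three cases occur.

If $\dim H<\infty$ and all eigenvalues are simple, the components correspond to the masas.

Suppose that $\dim H=\infty$ and $A$ has eigenvalues, all of finite multiplicity. If $X,Y\in\cS$ commute, each atom of $X$ is a finite-dimensional $Y$-invariant subspace, so it is spanned by eigenvectors of $Y$. Thus the algebraic span of the atoms is constant on each component. These spans have at most countable Hamel dimension and cover $H$, whose Hamel dimension is $\mathfrak c$.

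Finally, suppose that $A$ has no eigenvalues and all multiplicities are finite. Let $s_X(\xi)$ be the least projection of $X$ fixing the vector $\xi$. Call a sequence $(\xi_n)$ {\it $X$-null} if $s_X(\xi_n)\to0$ strongly. Let $Y\in\cS$ commute with $X$ and let $(\xi_n)$ be $Y$-null. The projections $s_Y(\xi_n)$ belong to $X'$, which is a direct sum of algebras $L^\infty\otimes M_m(\CC)$ with $m$ finite. In each summand, the central support of a projection is bounded by its pointwise matrix trace. So the central supports of the $s_Y(\xi_n)$ tend to $0$ strongly. They dominate the $s_X(\xi_n)$, and $(\xi_n)$ is $X$-null. Hence the family of null sequences is constant on each component.

For a non-zero projection $z\in X$, the space $zH$ contains an orthonormal $X$-null sequence: take disjoint supports. It also contains an orthonormal sequence which is not $X$-null: take the exponentials in a copy of $L^2$. Fix orthogonal non-zero projections $z_0,z_1,\dots\in X$. Given a set $J$ of positive integers, choose in each $z_kH$, $k\ge1$, an orthonormal sequence which is $X$-null exactly when $k\in J$. The resulting doubly indexed system has infinite codimension. So a unitary $u_J$ carries it to a fixed system independent of $J$. The algebras $u_JXu_J^*$ have different null sequences and lie in different components. Theorem \ref{main} is proved.

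\subsection{Inexact subsets in factors}\label{factors}
We prove Theorem \ref{factor}. Let $R$ be one of the two factors, and define $\cS$ from the given class as before. Its members are finite-dimensional. Masas are now taken inside $R$, and all are diffuse. In type ${\rm II}_1$, call a projection {\it small} if its trace is less than that of every atom of a member of $\cS$. In type ${\rm III}$, call it small if it is not $1$.

\begin{lemma}\label{colour}
Let $D$ be a masa, let $e\in D$ be small, possibly zero, and put $B=D(1-e)\oplus\CC e$. Colour finitely many points of the Gelfand spectrum of $B$ with two colours. Then there is $X\in\cS(B)$ such that two of these points lie in the same atom of $X$ exactly when they have the same colour.
\end{lemma}

\begin{proof}
If $e\ne0$, we may assume that the isolated point $e$ is coloured. Since $D(1-e)$ is diffuse, the points have disjoint clopen neighbourhoods whose union is small. Assign these to two atoms according to colour. Distribute the diffuse remainder so that all atoms have the prescribed traces or, in type ${\rm III}$, are non-zero. By comparison of projections, the resulting algebra belongs to $\cS$.
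\end{proof}

So $\cS(B)$ separates the points of the spectrum, and its projections generate the projections of $B$ as a Boolean algebra. In particular, the apartments are exactly the sets $\cS(D)$.

A finite-dimensional algebra $B\subset R$ is the centre of $B'\cap R$. The proof of Proposition \ref{poset} therefore works for finite commuting sets. It shows that $f$ induces a bijection between the two sets $\cS$, which preserves in both directions the relation $X\subset Y_1\vee\dots\vee Y_n$ for commuting $Y_i$. It also induces a bijection $D\mapsto f(D)$ of masas.

Here we use a finitary version of inexactness. A subset $\cX\subset\cS(D)$ is {\it inexact} if some member of $\cS(D)$ lies in no finite join of members of $\cX$. Equivalently, $\cX$ does not separate the points of the spectrum $\Omega$ of $D$. For a pair $\pi$ of points of $\Omega$, let $\cS_\pi$ consist of the members of $\cS(D)$ having both points in one atom. By Lemma \ref{colour}, these sets are mutually incomparable. So they are exactly the maximal inexact subsets. By the same lemma, for distinct pairs $\pi,\rho$ the number of maximal inexact subsets containing $\cS_\pi\cap\cS_\rho$ is $3$ if the pairs meet and $2$ if they do not.

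Fact \ref{whitney} now gives a bijection between the spectra of $D$ and $f(D)$ which carries the atoms of each $X\in\cS(D)$ onto those of $f(X)$. These atoms generate the Boolean algebras of clopen sets. We obtain an isomorphism $\varphi_D$ from the projections of $D$ to those of $f(D)$, which sends the projections of each $X\in\cS(D)$ onto those of $f(X)$.

A {\it move on} a small projection $e\in D$ replaces $De$ by another masa of $eRe$. Let $E$ be the result, and put $B=D(1-e)\oplus\CC e$. Both $\varphi_D$ and $\varphi_E$ map the projections of $B$ onto the Boolean algebra generated by $f(\cS(B))$. So $\varphi_E^{-1}\varphi_D$ gives a homeomorphism of the spectrum of $B$ which preserves the partition defined by each $X\in\cS(B)$. By Lemma \ref{colour}, it preserves every pair of points, and so it is the identity. Thus $\varphi_D$ and $\varphi_E$ agree on $B$.

Let masas $D,E$ contain a projection $p\ne0,1$. We claim that they are joined by finitely many moves on projections lying below $p$ or below $1-p$. In type ${\rm III}$ we move on $p$ and then on $1-p$.

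In type ${\rm II}_1$, choose $n$ so that projections of normalized trace at most $1/n$ are small. Split $p$ and $1-p$ in $E$ into projections $q_1,\dots,q_t$ of trace at most $1/n^2$. Suppose that the current masa contains $p,q_1,\dots,q_{j-1}$. Let $g\ge q_j$ be what is left of $p$ or $1-p$ after removing the earlier $q_i$. Split $g$ in the current masa into $g_1,\dots,g_n$ of equal trace, and let $h_i\le g_i$ be the range projection of $g_iq_j$. Each $h_i$ has trace at most $1/n^2$. So $h=\sum h_i$ is small, and $q_j\le h\le g$. Move on each $g_i$ to include $h_i$, and then move on $h$ to include $q_j$. When all $q_j$ have been included, moves on them lead to $E$. This proves the claim.

It follows that $\varphi_D(p)$ does not depend on $D$. The same applies to $f^{-1}$, and we get a bijection between the projections of $R_1$ and $R_2$. It preserves orthogonality in both directions, since orthogonal projections lie in a common masa. Fact \ref{dye} completes the proof.

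\section{Final remark}
Theorem \ref{main} says which single observables suffice for a theorem of Wigner type. On $L^2({\mathbb R}^n)$, a coordinate, a component of momentum and the Laplacian suffice exactly when $n\ge2$. A component of angular momentum on $L^2({\mathbb R}^3)$ suffices, and the hydrogen Hamiltonian does not. The isotropic harmonic oscillator with $n\ge2$ does not suffice either, but Theorem \ref{diag} describes its preservers. We have not described the preservers of individual components for non-diagonalizable operators failing (3). Factors of type ${\rm II}_\infty$ and non-separable spaces are not treated.

\end{document}
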